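\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\p{\mathfrak p}
\def\cont{\mathfrak c}
\def\Lie{\mathscr L}
\def\FU{Fr\'echet-Urysohn}
\DeclareMathOperator{\supp}{supp}

\title[The Moore--Mr\'owka problem for groups]{The Moore--Mr\'owka problem for totally minimal and countably compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary precompact totally minimal group $G$, we prove that:
\begin{itemize}
\item[(i)] if $G$ has countable tightness or is radial, then $G$ is \FU\ and all its countable subsets are metrizable;
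\item[(ii)] $w(G)=t(G)\cdot\nu(G)$, where $\nu(G)$ counts the non-abelian chief factors of the completion of $G$;
\item[(iii)] if $G$ is solvable, then $t(G)=w(G)$.
\end{itemize}
The main tool is a $\Delta$-system theorem for Lie quotients of compact groups.

We also show that, under $\p>\omega_1$, every countably compact group of countable tightness is $\omega$-bounded and \FU. Hence ZFC does not decide whether countably compact groups of countable tightness are sequential.

Item (i) fails for precompact minimal metabelian groups. Item (iii) fails without precompactness: we construct a non-metrizable \FU\ totally minimal solvable group. Together with (iii), this settles both versions of a question of Dikranjan and Shakhmatov.
\end{abstract}

\maketitle

{\it Group topologies are Hausdorff throughout.}

\section{Preliminaries}

We write $t(X)$, $d(X)$ and $w(X)$ for the tightness, density and weight of a space $X$. Finite values of cardinal invariants are rounded up to $\omega$, and $\tau$ always denotes an infinite cardinal. A space is \emph{$\omega$-bounded} when its countable subsets have compact closures. It is \emph{radial} when each point in the closure of a set $A$ is the limit of a well-ordered net of points of $A$. The \emph{$\Sigma$-product} of a family of groups consists of those elements of their product that have only countably many non-trivial coordinates.

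The cardinal $\p$ is the least size of a filter base of infinite subsets of $\omega$ with no infinite pseudo-intersection. One has $\omega_1\le\p\le\cont$, and Martin's Axiom gives $\p=\cont$.

A \emph{precompact} group $G$ is a dense subgroup of a compact group $K$, its \emph{completion}; in this case $w(G)=w(K)$. Countably compact groups are precompact. The center and the identity component of a group $K$ are denoted by $Z(K)$ and $c(K)$.

The next statements are standard. See \cite{En} for (i) and \cite{No} for (ii); item (iii) is immediate from the definition of $\p$.

\begin{fact}\label{top}
\begin{itemize}
\item[(i)] Passing to a subspace or to an open continuous image does not increase tightness.
\item[(ii)] A $\Sigma$-product of second countable groups is \FU. It is $\omega$-bounded if the factors are compact.
\item[(iii)] If $w(X)<\p$ and $D\subseteq X$ is countable, then every point in the closure of $D$ is the limit of a sequence in $D$.
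\end{itemize}
\end{fact}

\section{Background on (totally) minimal groups}

\begin{definition}
A topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology, and \emph{totally minimal} if its quotients by closed normal subgroups are all minimal. A subgroup $G$ of a topological group $\Gamma$ is:
\begin{itemize}
\item[(i)] \emph{essential} if $G\cap N\ne\{1\}$ for each non-trivial closed normal subgroup $N$ of $\Gamma$;
\item[(ii)] \emph{totally dense} if $G\cap N$ is dense in $N$ for each closed normal subgroup $N$ of $\Gamma$.
\end{itemize}
\end{definition}

The following criteria go back to Stephenson, Prodanov and Banaschewski for minimality, and to Dikranjan and Prodanov \cite{DP} for total minimality; see \cite{DPS}.

\begin{fact}\label{crit}
A dense subgroup $G$ of $\Gamma$ is minimal exactly when $\Gamma$ is minimal and $G$ is essential in $\Gamma$. It is totally minimal exactly when $\Gamma$ is totally minimal and $G$ is totally dense in $\Gamma$.
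\end{fact}

Thus the precompact totally minimal groups are the totally dense subgroups of compact groups. We shall also need Merson's lemma \cite[Lemma 7.2.3]{DPS}.

\begin{fact}\label{merson}
Two comparable group topologies coincide if they agree on some subgroup and on the corresponding coset space. In particular, a group with a compact normal subgroup and a minimal quotient is minimal.
\end{fact}

\section{Motivation}

Consider the implications
$$
\text{metrizable}\ \overset{(1)}{\Longrightarrow}\ \text{\FU}\ \overset{(2)}{\Longrightarrow}\ \text{sequential}\ \overset{(3)}{\Longrightarrow}\ \text{countable tightness}.
$$
Moore and Mr\'owka asked whether (3) can be reversed for compact spaces. By the work of Ostaszewski \cite{Os} and Balogh \cite{Ba}, ZFC does not decide this. For compact groups, all four properties coincide:

\begin{fact}[Ismail \cite{Is}]\label{ismail}
The tightness of a compact group equals its weight.
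\end{fact}

It follows that, in an $\omega$-bounded group of countable tightness, countable sets have compact metrizable closures. Such a group is therefore \FU. The question is how much of this survives when compactness is weakened further, either to (total) minimality or to countable compactness.

Dikranjan and Shakhmatov \cite{DS} proved that minimal abelian groups and totally minimal nilpotent groups of countable tightness are metrizable. Their proofs rest on the structure of compact abelian groups and reach non-abelian groups through the center. They ask how much commutativity is really needed, and specifically whether a totally minimal solvable group of countable tightness, precompact or not, must be metrizable \cite[Question 14.3(a)]{DS}. Some restriction is necessary for reversing (1):

\begin{example}[Comfort and Grant \cite{CG}]\label{cg}
Let $\kappa$ be uncountable. The $\Sigma$-product of $\kappa$ copies of a finite non-abelian simple group is totally minimal, $\omega$-bounded and \FU, and it has weight $\kappa$.
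\end{example}

We show in \S\ref{sec:tm} that, for precompact totally minimal groups, \emph{no commutativity at all is needed to reverse} (2) \emph{and} (3). We also show that an uncountable family of non-abelian chief factors, as in Example \ref{cg}, is the only obstruction to reversing (1).

For countably compact groups, set theory enters. Under CH, Hajnal and Juh\'asz \cite{HJ} built an infinite hereditarily separable countably compact Boolean group with no non-trivial convergent sequences, so (3) cannot be reversed in ZFC. Shibakov \cite{Sh} constructed a forcing model in which (2) can be reversed for countably compact groups, while Shakhmatov and Shibakov \cite{SS} obtained a counterexample from $\diamondsuit$; see \cite{HS} for a survey. We are not aware of an earlier model in which (3) can be reversed in this class. In \S\ref{sec:cc} we reverse both (2) and (3) assuming only $\p>\omega_1$.

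\section{Tightness and weight of precompact totally minimal groups}\label{sec:tm}

All results of this section are theorems of ZFC. If $G$ is a precompact group with completion $K$, we put
$$
G_\tau=\bigcup\{\overline X: X\subseteq G,\ |X|\le\tau\},
$$
where closures are taken in $K$. This is a subgroup of $K$, and each of its subsets of size at most $\tau$ lies in a compact subgroup of $G_\tau$.

\begin{theorem}\label{main}
Let $G$ be a precompact totally minimal group. If $t(G)\le\tau$, or if $G$ is radial, then $t(G_\tau)\le\tau$.
\end{theorem}

We prove this in \S\ref{sec:proofs}.

\begin{corollary}\label{mono}
If $G$ is precompact and totally minimal, then $w(X)\le|X|\cdot t(G)$ for every $X\subseteq G$, and $w(G)=d(G)\cdot t(G)$.
\end{corollary}

\begin{proof}
For $\tau=|X|\cdot t(G)$, the set $X$ lies in a compact subgroup of $G_\tau$. This subgroup has weight at most $\tau$, by Theorem \ref{main} and Fact \ref{ismail}. If $X$ is dense in $G$, this subgroup is the completion of $G$.
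\end{proof}

\begin{corollary}\label{mm}
For a precompact totally minimal group $G$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $G$ has countable tightness;
\item[(b)] $G$ is sequential;
\item[(c)] $G$ is \FU;
\item[(d)] $G$ is radial;
\item[(e)] $G$ is a subgroup of an $\omega$-bounded group of countable tightness.
\end{itemize}
When they hold, every separable subgroup of $G$ is metrizable.
\end{corollary}

\begin{proof}
By Theorem \ref{main} with $\tau=\omega$, each of (a) and (d) implies (e). By the remark after Fact \ref{ismail}, (e) implies both (c) and the last assertion. Finally, (c) implies (b) and (d), and (b) implies (a).
\end{proof}

Next we measure the gap between tightness and weight.

\begin{definition}
A \emph{chief factor} of a compact group $K$ is a quotient $L/N$, where $N\subsetneq L$ are closed normal subgroups of $K$ with no closed normal subgroup of $K$ strictly between them. Its \emph{centralizer} is $\{x\in K:[x,L]\subseteq N\}$. For a precompact group $G$, let $\nu(G)$ be the number of distinct centralizers of non-abelian chief factors of its completion, rounded up to $\omega$ if finite.
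\end{definition}

\begin{theorem}\label{formula}
Every precompact totally minimal group $G$ satisfies $w(G)=t(G)\cdot\nu(G)$. In particular, if $G$ has countable tightness, then $G$ is metrizable if and only if $\nu(G)=\omega$.
\end{theorem}

This too is proved in \S\ref{sec:proofs}. Neither factor can be dropped. The group in Example \ref{cg} has $t=\omega$ and $\nu=\kappa$, while $\Z(2)^\kappa$ has $t=\kappa$ and $\nu=\omega$.

The completion of a solvable precompact group is solvable, so its chief factors are abelian. This gives a positive answer to the precompact version of \cite[Question 14.3(a)]{DS}:

\begin{corollary}\label{solv}
If $G$ is precompact, totally minimal and solvable, then $t(G)=w(G)$.
\end{corollary}

\section{Countably compact groups of countable tightness}\label{sec:cc}

No minimality is assumed in the next theorem, whose proof is in \S\ref{sec:ccproof}.

\begin{theorem}\label{cc}
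Let $G$ be a countably compact group with $t(G)^+<\p$. Then the closure in $G$ of every countable set is compact and has weight at most $t(G)$.
\end{theorem}

\begin{corollary}\label{ccmm}
Assume $\p>\omega_1$. Every countably compact group of countable tightness is $\omega$-bounded and \FU. If it is separable, then it is compact and metrizable.
\end{corollary}

Combined with the example of Hajnal and Juh\'asz, this yields:

\begin{corollary}\label{indep}
The statement ``every countably compact group of countable tightness is sequential'' is independent of ZFC. It follows from MA$+\neg$CH and fails under CH.
\end{corollary}

In ZFC, the product of two \FU\ groups can have uncountable tightness \cite{To}. This cannot happen for the groups considered here.

\begin{corollary}
A countable product of precompact totally minimal groups of countable tightness is \FU. Under $\p>\omega_1$, the same holds for countably compact groups of countable tightness.
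\end{corollary}

\begin{proof}
By Corollaries \ref{mm} and \ref{ccmm}, it suffices to consider $\omega$-bounded factors of countable tightness. All finite subproducts have countable tightness by Lemma \ref{prod} below, hence so does the countable product. Being $\omega$-bounded, it is \FU.
\end{proof}

\section{How much compactness is necessary?}\label{sec:ex}

Our first construction shows that ``totally minimal'' cannot be weakened to ``minimal'' in Corollary \ref{mm}.

\begin{theorem}\label{ex1}
Every precompact Boolean group $B$ of countable tightness is a closed subgroup of a precompact minimal metabelian group $G$ of countable tightness. If $B$ is countably compact, then $G$ can be chosen countably compact.
\end{theorem}

Take for $B$ the countably infinite Boolean group with its Bohr topology, which is non-discrete and has no non-trivial convergent sequences. We obtain, in ZFC, a non-sequential precompact minimal metabelian group of countable tightness. Taking the group of Hajnal and Juh\'asz instead, we see that the statement in Corollary \ref{indep} remains independent for minimal groups, whereas Corollary \ref{mm} proves it for totally minimal ones.

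The second construction shows that precompactness is needed in Corollary \ref{solv}. It answers the general version of \cite[Question 14.3(a)]{DS} in the negative.

\begin{theorem}\label{ex2}
There is a non-metrizable \FU\ totally minimal group that is solvable of derived length at most $3$ and has an open $\omega$-bounded subgroup.
\end{theorem}

Both theorems are proved in \S\ref{sec:exproofs}.

\section{Necessary facts}

The first lemma adapts Malykhin's argument \cite{Ma} for a compact factor.

\begin{lemma}\label{prod}
If $X$ is regular and $\omega$-bounded, and $t(X)=t(Y)=\omega$, then $t(X\times Y)=\omega$.
\end{lemma}

\begin{proof}
Let $B\subseteq X\times Y$ contain the closures of its countable subsets. We show that $B$ is closed. Let $(x,y)\notin B$. The set $\{x':(x',y)\in B\}$ is closed because $t(X)=\omega$, so it misses a closed neighbourhood $F$ of $x$. Let $P$ be the projection of $B\cap(F\times Y)$ to $Y$; then $y\notin P$. Countable subsets of $F$ have compact closures, and projections along compact spaces are closed maps. Hence $P$ contains the closures of its countable subsets, and so $P$ is closed. Now $F\times(Y\setminus P)$ is a neighbourhood of $(x,y)$ missing $B$.
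\end{proof}

For a compact group $K$, let $\Lie(K)$ be the family of closed normal subgroups $M$ such that $K/M$ is a Lie group (possibly finite). The following facts are classical; see \cite{HM}. Item (iv) is due to Iwasawa \cite{Iw}.

\begin{fact}\label{lie}
Let $K$ be a compact group.
\begin{itemize}
\item[(i)] Every neighbourhood of $1$ contains a member of $\Lie(K)$. The family $\Lie(K)$ is closed under finite intersections and under passing to larger closed normal subgroups.
\item[(ii)] $|\Lie(K)|\cdot\omega=w(K)$. If $N$ is the intersection of at most $\tau$ members of $\Lie(K)$, then $w(K/N)\le\tau$.
\item[(iii)] If $M\in\Lie(K)$, then $c(K)M$ is open, and the closed subgroups containing $M$ satisfy the descending chain condition.
\item[(iv)] A connected group acting continuously by automorphisms on a compact Lie group acts by inner automorphisms.
\item[(v)] The commutator subgroup of a compact connected Lie group $R$ is closed. If it equals $R$, then $R$ has only finitely many closed normal subgroups.
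\end{itemize}
\end{fact}

\begin{definition}
A \emph{$\Delta$-system} in $K$ with \emph{root} $M\in\Lie(K)$ is a family $(M_\alpha)_{\alpha\in S}$ of members of $\Lie(K)$, each properly contained in $M$, such that the natural homomorphism
$$
M\longrightarrow\prod_{\alpha\in S}M/M_\alpha
$$
is surjective. The \emph{support} of $x\in M$ in this system is $\supp x=\{\alpha\in S:x\notin M_\alpha\}$.
\end{definition}

A subfamily of a $\Delta$-system is a $\Delta$-system with the same root. So is any family obtained by enlarging the $M_\alpha$ to closed normal subgroups of $K$ properly contained in $M$.

The next theorem takes the place of the abelian structure theorem \cite[Theorem 10.6]{DS}. Its proof is modelled on the pressing-down proof of the $\Delta$-system lemma for finite sets.

\begin{theorem}\label{delta}
Let $K$ be a compact group, $\kappa$ an uncountable regular cardinal, and $M_\alpha\in\Lie(K)$ for $\alpha<\kappa$. Put $N_0=K$ and $N_\alpha=\bigcap_{\beta<\alpha}M_\beta$. Then there are $M\in\Lie(K)$ and a stationary set $S\subseteq\kappa$ of limit ordinals such that $M_\alpha N_\alpha=M$ for all $\alpha\in S$, and $M\to\prod_{\alpha\in S}M/M_\alpha$ is surjective.
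\end{theorem}

\begin{proof}
Let $\alpha<\kappa$ be a limit ordinal. The closed subgroups $M_\alpha N_\beta$, $\beta<\alpha$, decrease and contain $M_\alpha$. By Fact \ref{lie}(iii), they are constant from some $\beta=f(\alpha)<\alpha$ on. If $x$ belongs to all of them, then the decreasing compact sets $M_\alpha x\cap N_\beta$ are non-empty, so $M_\alpha x$ meets $N_\alpha$. Therefore $M_\alpha N_\alpha=M_\alpha N_{f(\alpha)}$.

By Fodor's lemma, $f$ takes a constant value $\gamma$ on a stationary set. The groups $M_\alpha N_\gamma$ correspond to members of $\Lie(K/N_\gamma)$, and there are fewer than $\kappa$ of those by Fact \ref{lie}(ii). Hence $M_\alpha N_\alpha$ equals a fixed $M\in\Lie(K)$ for all $\alpha$ in a smaller stationary set $S$.

Let $\alpha_1<\dots<\alpha_n$ belong to $S$. The subgroup $N_{\alpha_n}$ of $M$ maps onto $M/M_{\alpha_n}$, and it maps trivially to $M/M_{\alpha_i}$ for $i<n$. By induction on $n$, the group $M$ maps onto every finite subproduct. By compactness, it maps onto the whole product.
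\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{formula}}\label{sec:proofs}

In this section $K$ is a compact group, $G$ is a totally dense subgroup of $K$, and closures are taken in $K$. Let $\sigma(G)$ be the least infinite cardinal $\tau$ such that
$$
|\supp g|\le\tau\quad\text{for every $\Delta$-system in $K$, with root $M$, and every } g\in G\cap M.
$$
We shall prove that $t(G)=\sigma(G)$. Since the groups $M_\alpha$ are closed, every $\Delta$-system with root $M$ satisfies
\begin{equation}\label{closure}
\supp y\subseteq\bigcup_{x\in X}\supp x\quad\text{whenever } X\subseteq M\text{ and } y\in\overline X.
\end{equation}

The first lemma extends the approximation by finitely supported elements used in \cite[\S11]{DS}.

\begin{lemma}\label{lower}
$\sigma(G)\le t(G)$. If $G$ is radial, then $\sigma(G)=\omega$.
\end{lemma}

\begin{proof}
Fix a $\Delta$-system $(M_\alpha)_{\alpha\in S}$ with root $M$, and let $g\in G\cap M$. The subgroup $F_\alpha=M\cap\bigcap_{\beta\ne\alpha}M_\beta$ is closed and normal in $K$. It is the preimage of the $\alpha$th factor of $\prod_{\beta} M/M_\beta$, so the groups $F_\alpha$ generate a dense subgroup of $M$. By total density, the subgroup $E$ generated by the groups $G\cap F_\alpha$ is also dense in $M$. Every element of $E$ has finite support. Now $g\in\overline X$ for some $X\subseteq E$ of size at most $t(G)$, and \eqref{closure} gives $|\supp g|\le t(G)$.

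If $G$ is radial, then $g$ is the limit of a net in $E$ indexed by an infinite regular cardinal $\lambda$. For $\lambda=\omega$, the support of $g$ is countable by \eqref{closure}. For $\lambda>\omega$, there is $n<\omega$ such that cofinally many terms lie in the closed set $\{x\in M:|\supp x|\le n\}$. Then $g$ lies in this set too.
\end{proof}

\begin{lemma}\label{center}
Suppose that $\sigma(G)\le\tau$, and let $(M_\alpha)_{\alpha\in S}$ be a $\Delta$-system with root $M$. Then $M/M_\alpha$ has trivial center for all but at most $\tau$ indices $\alpha$.
\end{lemma}

\begin{proof}
If the compact abelian Lie group $Z(M/M_\alpha)$ is non-trivial, then for a suitable prime $q$ its subgroup $A_\alpha=\{z:z^q=1\}$ is finite and non-trivial. This subgroup is normal in $K/M_\alpha$. Both $M$ and $c(K)$ act trivially on it by conjugation. So $A_\alpha$ is a module over the finite group $\Phi=K/c(K)M$, which does not depend on $\alpha$.

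Up to isomorphism, there are only countably many finite $\Phi$-modules. If the lemma fails, we therefore find a set $T\subseteq S$ of size $\tau^+$, a finite $\Phi$-module $A$, and module isomorphisms $i_\alpha:A\to A_\alpha$ for $\alpha\in T$. Put $N=\bigcap_{\alpha\in T}M_\alpha$, and identify $M/N$ with $\prod_{\alpha\in T}M/M_\alpha$. The diagonal
$$
\{(i_\alpha(a))_{\alpha\in T}:a\in A\}
$$
is a non-trivial finite normal subgroup of $K/N$. Its preimage $L$ is closed and normal in $K$, and $L\setminus N$ is non-empty and open in $L$. Total density provides $g\in G\cap(L\setminus N)$. The support of $g$ contains $T$, contradicting $\sigma(G)\le\tau$.
\end{proof}

We can now replace the root by an open subgroup.

\begin{lemma}\label{open}
Suppose that $\sigma(G)\le\tau$, and let $(M_\alpha)_{\alpha\in S}$ be a $\Delta$-system with root $M$. There are a set $S'\subseteq S$ with $|S\setminus S'|\le\tau$ and a $\Delta$-system $(M'_\alpha)_{\alpha\in S'}$ with an open root $M'\supseteq M$ such that $M\cap M'_\alpha=M_\alpha$ for all $\alpha\in S'$.
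\end{lemma}

\begin{proof}
Let $S'$ be the set of $\alpha\in S$ for which $M/M_\alpha$ has trivial center; then $|S\setminus S'|\le\tau$ by Lemma \ref{center}. The normal subgroup $M'=c(K)M$ is open. For $\alpha\in S'$, let $M'_\alpha$ consist of the elements of $M'$ that centralize $M/M_\alpha$. This is a closed normal subgroup of $K$ containing $M_\alpha$, so it belongs to $\Lie(K)$. Triviality of the center gives $M\cap M'_\alpha=M_\alpha$.

By Fact \ref{lie}(iv), every element of $M'$ acts on $M/M_\alpha$ as an inner automorphism. Hence $M'=MM'_\alpha$, and the natural map $M/M_\alpha\to M'/M'_\alpha$ is an isomorphism. Consequently, already $M$ maps onto $\prod_{\alpha\in S'}M'/M'_\alpha$.
\end{proof}

\begin{theorem}\label{ts}
$t(G)=\sigma(G)$.
\end{theorem}

\begin{proof}
Put $\tau=\sigma(G)$. In view of Lemma \ref{lower}, we only need to rule out $t(G)>\tau$. In that case there is $A\subseteq G$ such that $1\in\overline A$, but $1\notin\overline X$ whenever $X\subseteq A$ and $|X|\le\tau$.

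By recursion on $\alpha<\tau^+$, we choose increasing sets $A_\alpha\subseteq A$ of size at most $\tau$ and groups $M_\alpha\in\Lie(K)$. We write $N_\alpha=\bigcap_{\beta<\alpha}M_\beta$. Start with $A_0=\emptyset$, and take unions at limit stages. Given $A_\alpha$, use Fact \ref{lie}(i) to choose $M_\alpha$ with
$$
\overline{A_\alpha}\cap M_\alpha=\emptyset.
$$
Since $w(K/N_{\alpha+1})\le\tau$, we can choose $A_{\alpha+1}\supseteq A_\alpha$ whose image in $K/N_{\alpha+1}$ is dense in the image of $A$. The image of $\overline{A_{\alpha+1}}$ is compact and so contains the identity. Thus $\overline{A_{\alpha+1}}$ meets $N_{\alpha+1}$.

For a limit ordinal $\alpha$, the compact sets $\overline{A_\alpha}\cap N_{\beta+1}$, $\beta<\alpha$, are non-empty and decreasing. Hence there is a point $x_\alpha\in\overline{A_\alpha}\cap N_\alpha$. Note that $x_\alpha\notin M_\alpha$.

Let $S$ and $M$ be given by Theorem \ref{delta}. For $\alpha\in S$ we have $x_\alpha\in M\setminus M_\alpha$, so $(M_\alpha)_{\alpha\in S}$ is a $\Delta$-system with root $M$. Apply Lemma \ref{open}. The resulting set $S'$ is still stationary. For $\alpha\in S'$, the point $x_\alpha$ lies in the open set $M'\setminus M'_\alpha$, so this set contains some $a_\alpha\in A_\alpha$. As $\alpha$ is a limit ordinal, $a_\alpha\in A_\beta$ for some $\beta<\alpha$. By Fodor's lemma and $|A_\beta|\le\tau$, a single element $a$ equals $a_\alpha$ for $\tau^+$ indices $\alpha$. Then $a\in G\cap M'$ has support of size $\tau^+$ in the system $(M'_\alpha)_{\alpha\in S'}$, a contradiction.
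\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Fact \ref{crit}, $G$ is totally dense in its completion $K$, and $\sigma(G)\le\tau$ by Lemma \ref{lower}. The group $G_\tau$ contains $G$, so it is totally dense as well. By Theorem \ref{ts}, it is enough to show that $\sigma(G_\tau)\le\tau$.

Let $(M_\alpha)_{\alpha\in S}$ be a $\Delta$-system with root $M$, and let $h\in M\cap\overline X$, where $X\subseteq G$ and $|X|\le\tau$. Apply Lemma \ref{open} to $G$. Since $M'$ is open, $h$ lies in the closure of $X\cap M'$. In the system $(M'_\alpha)_{\alpha\in S'}$, each element of $X\cap M'$ has support of size at most $\tau$. By \eqref{closure}, so does $h$. For $\alpha\in S'$, we have $h\in M_\alpha$ if and only if $h\in M'_\alpha$. As $|S\setminus S'|\le\tau$, the support of $h$ in the original system also has size at most $\tau$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{formula}]
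Let $K$ be the completion of $G$, and let $L/N$ be a chief factor of $K$. By Fact \ref{lie}(i), applied to $K/N$, some $M\in\Lie(K)$ contains $N$ but not $L$. Then $M\cap L=N$, so $M$ centralizes $L/N$. Hence the centralizer of $L/N$ belongs to $\Lie(K)$. This proves $\nu(G)\le w(K)$, and so $\tau=t(G)\cdot\nu(G)$ is at most $w(K)=w(G)$.

Suppose that $w(K)>\tau$. Apply Theorem \ref{delta} to $\tau^+$ distinct members of $\Lie(K)$. After discarding at most one index, we obtain a $\Delta$-system $(M_\alpha)_{\alpha\in S}$ of size $\tau^+$ with root $M$.

Each group $R=M/M_\alpha$ has a proper closed $K$-invariant subgroup whose quotient is either abelian or a chief factor of $K$. Indeed, if $R$ is disconnected, take a maximal proper invariant subgroup among the finitely many that contain $c(R)$. If $R$ is connected, use Fact \ref{lie}(v): take the commutator subgroup when it is proper, and a maximal proper closed invariant subgroup otherwise. Enlarging $M_\alpha$, we may thus assume that each $M/M_\alpha$ is abelian or a chief factor.

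By Lemmas \ref{lower} and \ref{center}, $\tau^+$ of the groups $M/M_\alpha$ have trivial center. These are non-abelian chief factors. For two such indices $\alpha\ne\beta$, the definition of a $\Delta$-system provides $x\in M_\alpha\setminus M_\beta$. This element centralizes $M/M_\alpha$ but not $M/M_\beta$. So the centralizers are pairwise distinct, and $\nu(G)\ge\tau^+$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{cc}}\label{sec:ccproof}

Separable countably compact groups of weight less than $\p$ are known to be compact; compare \cite{We}. The point of the proof is that this also forces the projections onto quotients of small weight to be \emph{open}, so that they do not increase tightness.

\begin{proof}[\bf Proof of Theorem \ref{cc}]
Put $\tau=t(G)$. Let $D$ be a countable subgroup of $G$, let $L$ be its closure in the completion of $G$, and put $H=G\cap L$. Then $H$ is countably compact, being closed in $G$. We must show that $H=L$ and $w(L)\le\tau$. We first note:
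\begin{equation}\label{onto}
\text{if $N$ is closed and normal in $L$ and $w(L/N)<\p$, then $H$ meets every coset $xN$.}
\end{equation}
Indeed, by Fact \ref{top}(iii), there is a sequence in $D$ whose image in $L/N$ converges to $xN$. This sequence has a cluster point in $H$, and every cluster point lies in $xN$.

Suppose that $w(L)>\tau$. Let $N$ be the intersection of $\tau^+$ distinct members of $\Lie(L)$. Then $w(L/N)=\tau^+<\p$ by Fact \ref{lie}(ii). Let $q:L\to L/N$ be the quotient map. We claim that
$$
q(V\cap H)=q(V)\quad\text{for every open } V\subseteq L.
$$
Given $x\in V$, choose $M\in\Lie(L)$ with $xM\subseteq V$. The group $L/(N\cap M)$ still has weight $\tau^+$. By \eqref{onto}, there is $h\in H\cap x(N\cap M)$. Then $h\in V$ and $q(h)=q(x)$, which proves the claim.

Thus $q$ restricts to an open continuous map of $H$ onto $L/N$. Facts \ref{top}(i) and \ref{ismail} give
$$
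\tau\ge t(H)\ge t(L/N)=w(L/N)=\tau^+,
$$
a contradiction. Therefore $w(L)\le\tau<\p$. Applying \eqref{onto} with $N=\{1\}$, we get $H=L$.
\end{proof}

\section{Proofs of Theorems \ref{ex1} and \ref{ex2}}\label{sec:exproofs}

\begin{proof}[\bf Proof of Theorem \ref{ex1}]
The completion of $B$ is $\Z(2)^\kappa$ for some $\kappa$. Write $S_3^\kappa=\Z(3)^\kappa\rtimes\Z(2)^\kappa$, let $\Sigma$ be the $\Sigma$-product in $\Z(3)^\kappa$, and put $G=\Sigma\rtimes B$. This is a dense metabelian subgroup of $S_3^\kappa$, and $B$ is closed in $G$.

For minimality we argue as in \cite[Example 6.4(b)]{DS}. Let $x\ne1$ belong to a normal subgroup $N$ of $S_3^\kappa$, say $x_\alpha\ne1$. Since $S_3$ has trivial center, some element $y$ of the $\alpha$th factor does not commute with $x$. Then $[x,y]$ is a non-trivial element of $N\cap\Sigma$. So $G$ is essential, and it is minimal by Fact \ref{crit}.

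As a space, $G$ is $\Sigma\times B$. It has countable tightness by Fact \ref{top}(ii) and Lemma \ref{prod}. Since $\Sigma$ is $\omega$-bounded, $G$ is countably compact whenever $B$ is.
\end{proof}

The proof of Lemma \ref{center} used the fact that a finite group has only countably many finite modules. For Theorem \ref{ex2}, we exploit a non-compact totally minimal group with uncountably many simple modules.

\begin{proof}[\bf Proof of Theorem \ref{ex2}]
Let $\mu\cong\Z(3^\infty)$ be the group of roots of unity of $3$-power order in an algebraic closure of $\F_7$. Put $k=\F_7(\mu)$ and $U=\operatorname{Gal}(k/\F_7)$. Through its action on $\mu$, the group $U$ is identified with the closed subgroup of $\Z_3^\times$ generated by $7$, which is $1+3\Z_3$. Give $E=\mu\times\mu$ the discrete topology and form
$$
Q=E\rtimes U,
$$
where $u\in U$ acts by $x\mapsto x^u$. This group is locally compact, second countable and metabelian.

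\smallskip
\emph{Step 1: $Q$ is totally minimal.} Let $N$ be a closed normal subgroup of $Q$. Suppose first that $N$ contains an element $eu$ with $e\in E$ and $1\ne u\in U$. Taking commutators, we see that $N$ contains $x^{u-1}$ for all $x\in E$. These powers exhaust the divisible group $E$, so $Q/N$ is compact.

Otherwise $N\subseteq E$ and $Q/N=E'\rtimes U$, where $E'=E/N$. Let $\mathscr T$ be a coarser Hausdorff group topology on $Q/N$. The group $E'$ has only finitely many elements of order $3$, so some $\mathscr T$-neighbourhood $O$ of $1$ contains none of them. Since $U$ is compact, there is a $\mathscr T$-neighbourhood $O'\subseteq O$ of $1$ such that $uxu^{-1}x^{-1}\in O$ for all $x\in O'$ and $u\in U$. If $x\in O'\cap E'$ had order $3^j$ with $j\ge2$, then $u=1+3^{j-1}$ would give the element $x^{3^{j-1}}\in O$ of order $3$. The case $j=1$ is excluded by $O'\subseteq O$. Thus $O'\cap E'=\{1\}$.

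So $E'$ is $\mathscr T$-discrete, and hence $\mathscr T$-closed. The quotient topology that $\mathscr T$ induces on $U$ is Hausdorff and coarser than the compact one, so it equals the compact one. By Fact \ref{merson}, $\mathscr T$ is the original topology.

\smallskip
\emph{Step 2: the modules.} For $\lambda\in\Z_3$, let $V_\lambda$ be the discrete additive group of $k$, on which $(x,y)u\in Q$ acts by
$$
v\longmapsto xy^\lambda u(v).
$$
Stabilizers are open. Each $V_\lambda$ is a simple $Q$-module, because $\mu$ spans $k$ over $\F_7$. The kernel of the action of $E$ on $V_\lambda$ is $\{(y^{-\lambda},y):y\in\mu\}$, and this kernel determines $\lambda$. So the modules $V_\lambda$ are pairwise non-isomorphic. It follows that every submodule of $\bigoplus_\lambda V_\lambda$ is the sum of some of the $V_\lambda$.

Let $A_\lambda$ be the Pontryagin dual of $V_\lambda$, a compact metrizable group of exponent $7$, and put $C=\prod_{\lambda\in\Z_3}A_\lambda$. The dual action of $Q$ on $C$ is continuous. By duality, the closed $Q$-invariant subgroups of $C$ are exactly its subproducts.

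The group $\Gamma=C\rtimes Q$ is totally minimal. Indeed, for a closed normal subgroup $N$, the group $\Gamma/N$ has the compact normal subgroup $CN/N$, and the corresponding quotient is a quotient of $Q$. So Step 1 and Fact \ref{merson} apply.

\smallskip
\emph{Step 3: the group.} Let $\Sigma\subseteq C$ be the $\Sigma$-product of the groups $A_\lambda$, and put $G=\Sigma\rtimes Q$. This group is solvable of derived length at most $3$. It is non-metrizable, as $\Sigma$ has uncountably many non-trivial factors. It is homeomorphic to a $\Sigma$-product of second countable groups, so it is \FU. Its open subgroup $\Sigma\rtimes U$ is $\omega$-bounded.

By Fact \ref{crit}, it remains to check that $G$ is totally dense in $\Gamma$. Let $N$ be a closed normal subgroup of $\Gamma$. Then $N\cap C$ is a subproduct of $C$. Take $ch\in N$, where $c\in C$ and $h\in Q$. Since $[C,N]\subseteq N\cap C$, the element $h$ acts trivially on $C/(N\cap C)$. Consequently $c^nh^n\in N$ for every $n$.

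Let $n=3^{6j}$. Then $n\equiv1\pmod7$, so $c^n=c$. The element $h$ lies in a pro-$3$ subgroup of $Q$, namely $\{x\in E:x^{3^r}=1\}\rtimes U$ for large $r$. Hence $h^n\to1$ as $j\to\infty$. Since $N$ is closed, we get $c\in N$, and then $h\in N$. Therefore $N=(N\cap C)(N\cap Q)$. The subgroup $(N\cap\Sigma)(N\cap Q)$ of $G$ is dense in $N$, because $N\cap C$ is a subproduct.
\end{proof}

\section{Open problems}

We do not know whether the set-theoretic assumption in Corollary \ref{ccmm} is optimal, or whether countable compactness can be relaxed there.

\begin{question}
Does $\p=\omega_1$ imply the existence of a countably compact group of countable tightness that is not \FU?
\end{question}

\begin{question}
Is it consistent that all pseudocompact groups of countable tightness are \FU?
\end{question}

The last two questions lie between the positive results of \S\ref{sec:tm} and the examples of \S\ref{sec:ex}.

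\begin{question}
Must a totally minimal metabelian group of countable tightness be metrizable?
\end{question}

\begin{question}
Must a minimal group of countable tightness be metrizable if its completion is a pro-$p$-group?
\end{question}

\end{document}
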